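\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\avg{avg}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\LP{LP}
\DeclareMathOperator\QB{QB}
\DeclareMathOperator\defect{def}
\DeclareMathOperator\rk{rk}
\def\af{{\mathrm{af}}}
\def\presig{\prescript\sigma{}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\title{Generic Newton points via the semi-infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
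We give a short proof, uniform in the root system, of Schremmer's formula for the generic $\sigma$-conjugacy class of an Iwahori double coset. The classification of cordial elements follows.
\end{abstract}

\section{Introduction}
The special fibre of a Shimura variety with Iwahori level carries a Newton stratification and a Kottwitz--Rapoport stratification. Affine Deligne--Lusztig varieties describe how the two meet, and a basic question is which Newton point occurs generically on a given Kottwitz--Rapoport stratum. Schremmer \cite{Sch22a} answered its group-theoretic version by a closed formula. The purpose of this paper is to give a simpler proof of that formula.

Let $G$ be a connected reductive group over a non-archimedean local field $F$, let $\breve F$ be the completed maximal unramified extension, and let $\sigma$ be the Frobenius. The double cosets of a $\sigma$-stable Iwahori subgroup $I\subseteq G(\breve F)$ are indexed by the extended affine Weyl group $\widetilde W$. Among the $\sigma$-conjugacy classes meeting $IxI$ there is a largest one, the \emph{generic} class $[b_x]$. Its Kottwitz point is that of $x$, so the problem is to find its Newton point $\nu(b_x)$.

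Viehmann \cite{Vie14} showed that $[b_x]$ is the largest class represented by an element $x'\leq x$ of $\widetilde W$. From this, Mili\'cevi\'c \cite{Mil21} obtained a formula in terms of the quantum Bruhat graph, for split groups and superregular $x$. Sadhukhan \cite{Sad21} weakened the regularity assumption, and He--Nie \cite{HN21} treated the shrunken Weyl chambers. Descriptions of a different kind, through Demazure powers of $x$, are given in \cite{He21, Sch22b}.

The general formula involves the weight and distance functions $\wt$ and $d$ of the quantum Bruhat graph, the set $\LP(x)$ of length positive elements in the finite Weyl group $W$, and the integral approximation $\lambda(b)$ of $\nu(b)$ due to Hamacher--Viehmann \cite{HV18}. All of these are recalled below. We state the results for quasi-split $G$ and treat other groups in Section~\ref{sec:general}.

\begin{theorem}[{\cite[Theorem~1.1]{Sch22a}}; cf.\ Theorem~\ref{thm:main} and Corollary~\ref{cor:LP}]\label{thm:intro}
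For every $x=w\varepsilon^\mu\in\widetilde W$, we have
\begin{align*}
\lambda(b_x)=\max_{v\in W}\bigl(v^{-1}\mu-\wt(v\Rightarrow\presig(wv))\bigr)\in X_\ast(T)_\Gamma.
\end{align*}
The maximum is attained at each $v\in\LP(x)$ for which $d(v\Rightarrow\presig(wv))$ is minimal among the elements of $\LP(x)$. Moreover, $\nu(b_x)=\max_J\pi_J(\lambda(b_x))$, where $J$ runs through the $\sigma$-stable sets of simple roots and $\pi_J$ is Chai's averaging map.
\end{theorem}

Schremmer's second main result, the classification of the cordial elements of Mili\'cevi\'c--Viehmann \cite{MV20}, is recovered in Corollary~\ref{cor:cordial}.

The proof in \cite{Sch22a} reduces the upper bound for $\lambda(b_x)$ to fundamental elements, using Deligne--Lusztig reduction and the theory of minimal length elements \cite{HN14}. For fundamental elements it compares several descriptions of the defect. That comparison rests on the classification of superbasic classes and on a calculation of Hamacher \cite{Ham15}. The lower bound comes from an analysis of shortest paths between maximizing elements, with a weight estimate deduced from Mili\'cevi\'c's theorem.

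Our proof replaces all of this by two observations.
\begin{enumerate}[(1)]
\item An element $\lambda$ lies below one of the terms in Theorem~\ref{thm:intro} if and only if $y\varepsilon^\lambda\preceq\presig(xy)$ for some $y\in\widetilde W$, where $\preceq$ is the semi-infinite order. A single sign rule for affine roots shows that this condition is monotone in $x$. The same rule shows that the inequality can be iterated when $x$ is minimal, and this gives the lower bound.
\item Suppose that no element below $x$ has the same Newton point. Then $\sigma x$ stabilizes an alcove of a Levi subsystem, with exactly one fixed point. This forces its linear part to be conjugate to a twisted Coxeter element of the subsystem. Along the corresponding path in $W$, the error terms are values of affine roots at the fixed point, so they lie strictly between $0$ and $1$. This gives the upper bound and the formula for $\nu(b_x)$.
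\end{enumerate}
Apart from textbook facts on Coxeter groups and Kottwitz's classification, we quote two results: Viehmann's theorem, in the generality established by He (Theorem~\ref{thm:viehmann}), and Postnikov's lemma defining $\wt$ (Lemma~\ref{lem:postnikov}). Both are also starting points of \cite{Sch22a}. No result of \cite{Sch22a} is assumed.

Several ingredients have precedents. The semi-infinite order is due to Lusztig \cite{Lus80}, and its relation to the quantum Bruhat graph is known \cite{LS10, INS16, Sch22b}. Lemmas~\ref{lem:monotone} and~\ref{lem:lower} correspond to the inductive steps in \cite[Lemmas~4.15 and~4.10--4.13]{Sch22a}, and the idea of iterating $x$ also underlies \cite{He21}. Passing to a Levi subsystem by means of a generic fixed vector is a standard device, cf.\ \cite{HN14}. Fractional parts were tied to the defect by Kottwitz \cite{Kot06} and Hamacher \cite{Ham15}, and the Coxeter property of superbasic elements is obtained in \cite[Lemma~3.10]{Sch22a} from the type~$A$ classification. Our contributions are the formulation (1) and the direct argument (2).

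\section{The affine root system}
\subsection{Group-theoretic setup}\label{sec:setup}
We use the conventions of \cite{Sch22a}, which follow \cite{HR08}. Until Section~\ref{sec:general}, the group $G$ is quasi-split. Let $\Gamma$ be the absolute Galois group of $F$ and $\Gamma_0$ its inertia subgroup. Let $T$ be the centralizer of a maximal $\breve F$-split torus defined over $F$ whose apartment contains the alcove $\mathfrak a$ of $I$. Put
\begin{align*}
X=X_\ast(T)_{\Gamma_0},\qquad X_\Gamma=X_\ast(T)_\Gamma=X/(1-\sigma)X,\qquad V=X\otimes\mathbb R.
\end{align*}
The group $X$ may have torsion. It contains the coroot lattice of a reduced root system $\Phi$ with Weyl group $W$. A $\sigma$-fixed special vertex of $\mathfrak a$ identifies the apartment with $V$ and $\widetilde W$ with $W\ltimes X$. Here $w\varepsilon^\mu$ acts by $p\mapsto w(p+\mu)$, and
\begin{align*}
\mathfrak a=\{p\in V\mid 0<\langle p,\alpha\rangle<1\text{ for all }\alpha\in\Phi^+\}.
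\end{align*}
We write $\Delta$ for the set of simple roots and $2\rho$ for the sum of the positive roots. We set $\Phi^+(\alpha)=1$ for positive and $\Phi^+(\alpha)=0$ for negative roots $\alpha$. The Frobenius acts on $X$ with finite order and preserves $\Delta$. We calculate in $\widetilde W\rtimes\langle\sigma\rangle$ and write $\presig x=\sigma x\sigma^{-1}$.

An affine root $a=(\alpha,k)\in\Phi\times\mathbb Z$ is the function $\langle\cdot,\alpha\rangle+k$. It is \emph{positive} if it is positive on $\mathfrak a$, i.e.\ if $k\geq\Phi^+(-\alpha)$. Its reflection is $r_a=s_\alpha\varepsilon^{k\alpha^\vee}$, and these reflections generate $W_\af=W\ltimes\mathbb Z\Phi^\vee$. We have $w\varepsilon^\mu(\alpha,k)=(w\alpha,k-\langle\mu,\alpha\rangle)$. For positive $a$, we have $x<xr_a$ if $xa$ is positive and $xr_a<x$ otherwise. These relations generate the Bruhat order.

In $X$ and $X_\Gamma$, we write $\lambda\leq\lambda'$ if $\lambda'-\lambda$ is a sum of simple coroots. In $V$, we allow non-negative real coefficients.

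\subsection{Length positive elements}
For $x=w\varepsilon^\mu$ and $\alpha\in\Phi$, put
\begin{align*}
\ell(x,\alpha)=\langle\mu,\alpha\rangle+\Phi^+(\alpha)-\Phi^+(w\alpha)=-\ell(x,-\alpha).
\end{align*}
Following \cite{Sch22a}, let $\LP(x)$ be the set of all $v\in W$ with $\ell(x,v\alpha)\geq0$ for every $\alpha\in\Phi^+$. Counting the hyperplanes between $\mathfrak a$ and $x^{-1}\mathfrak a$ gives the Iwahori--Matsumoto formula $\ell(x)=\sum_{\alpha\in\Phi^+}\lvert\ell(x,\alpha)\rvert$. Hence
\begin{align}\label{eq:length}
\ell(x)=\sum_{\alpha\in\Phi^+}\ell(x,v\alpha)=\langle v^{-1}\mu,2\rho\rangle-\ell(v)+\ell(wv)\qquad\text{for }v\in\LP(x).
\end{align}

\subsection{Quantum Bruhat graph and semi-infinite order}
The quantum Bruhat graph $\QB(W)$ of \cite{BFP99} has vertex set $W$. For $u\in W$, $\alpha\in\Phi^+$ and $j\in\{0,1\}$, it has an edge $u\rightarrow us_\alpha$ of weight $j\alpha^\vee$ if
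\begin{align}\label{eq:edge}
j\langle\alpha^\vee,2\rho\rangle+\ell(us_\alpha)-\ell(u)=1.
\end{align}
The weight of a path is the sum of the weights of its edges.

\begin{lemma}[{\cite[Lemma~1]{Pos05}}]\label{lem:postnikov}
Let $u,u'\in W$. There is a path from $u$ to $u'$. All shortest paths from $u$ to $u'$ have the same weight $\wt(u\Rightarrow u')$, and every path from $u$ to $u'$ has weight $\geq\wt(u\Rightarrow u')$.
\end{lemma}
In particular, $\wt$ satisfies the triangle inequality. We denote the length of a shortest path by $d(u\Rightarrow u')$. Summing \eqref{eq:edge} along such a path gives
\begin{align}\label{eq:distance}
\langle\wt(u\Rightarrow u'),2\rho\rangle=d(u\Rightarrow u')+\ell(u)-\ell(u').
\end{align}
The next estimate is \cite[Lemma~4.3]{Sch22a}. We prove it directly, by lifting paths to $W_\af$ in the manner of Lam--Shimozono \cite{LS10}.

\begin{lemma}\label{lem:estimate}
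For $u\in W$ and $\alpha\in\Phi^+$, we have $\wt(u\Rightarrow us_\alpha)\leq\Phi^+(-u\alpha)\alpha^\vee$.
\end{lemma}
\begin{proof}
Let $Y\subseteq W_\af$ be the set of minimal representatives of $W_\af/W$. An element $y=u\varepsilon^{-\chi}$ lies in $Y$ if and only if $\langle\chi,\beta\rangle\geq\Phi^+(-u\beta)$ for all $\beta\in\Phi^+$, and then $\ell(y)=\langle\chi,2\rho\rangle-\ell(u)$. The elements that differ from $y$ by a reflection are the $y'=us_\beta\varepsilon^{-\chi+j\beta^\vee}$ with $\beta\in\Phi^+$ and $j\in\mathbb Z$. If $y,y'\in Y$, then
\begin{align*}
\ell(y)-\ell(y')=j\langle\beta^\vee,2\rho\rangle+\ell(us_\beta)-\ell(u).
\end{align*}
Now $\langle\beta^\vee,2\rho\rangle$ is the sum of the integers $\langle\beta^\vee,\gamma\rangle\geq1$ over the inversions $\gamma$ of $s_\beta$, and $\gamma=\beta$ contributes $2$. Thus $\lvert\ell(us_\beta)-\ell(u)\rvert\leq\ell(s_\beta)<\langle\beta^\vee,2\rho\rangle$. It follows that $y'<y$ if and only if $j\geq\Phi^+(-u\beta)$. It also follows that if $y$ covers $y'$, then $j\in\{0,1\}$ and $u\rightarrow us_\beta$ is an edge of weight $j\beta^\vee$.

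Take $\beta=\alpha$, $j=\Phi^+(-u\alpha)$ and $\chi\in\mathbb Z\Phi^\vee$ so dominant that $y,y'\in Y$. Any two comparable elements of $Y$ are joined by a chain in $Y$ along which the length changes by one at each step \cite[Theorem~2.5.5]{BB05}. Such a chain from $y$ down to $y'$ gives a path from $u$ to $us_\alpha$ of weight $j\alpha^\vee$.
\end{proof}

\begin{definition}
The \emph{semi-infinite order} on $\widetilde W$ is given by
\begin{align*}
u\varepsilon^\chi\preceq u'\varepsilon^{\chi'}\iff\chi+\wt(u\Rightarrow u')\leq\chi'\text{ in }X.
\end{align*}
Let $y=u\varepsilon^\chi$ and let $a=(\alpha,k)$ be a positive affine root. If $u^{-1}\alpha\in\Phi^+$, we write $y\nearrow r_ay$ and call this an \emph{ascent}. Otherwise, we have $r_ay\nearrow y$.
\end{definition}
Both relations are preserved by $y\mapsto\presig y$ and by right multiplication with translations.

\begin{lemma}\label{lem:ascents}
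\begin{enumerate}[(a)]
\item We have $y\preceq y'$ if and only if some chain of ascents, possibly of length zero, leads from $y$ to $y'$.
\item If $y\nearrow r_ay$ and $x<xr_a$, then $xy\nearrow xr_ay$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Substituting $\beta=u^{-1}\alpha$, we see that the ascents are
\begin{align*}
u\varepsilon^\chi\nearrow us_\beta\varepsilon^{\chi+k\beta^\vee},\qquad\beta\in\Phi^+,\quad k\geq\Phi^+(-u\beta).
\end{align*}
By Lemma~\ref{lem:estimate}, each of them increases $\preceq$. Conversely, every edge of $\QB(W)$ lifts to an ascent that adds its weight to $\chi$. Moreover, two ascents lead from $u\varepsilon^\chi$ to $u\varepsilon^{\chi+\beta^\vee}$, since $\Phi^+(-u\beta)+\Phi^+(u\beta)=1$.

(b) Write $x=w\varepsilon^\mu$, with $y$ and $a$ as in the definition. The affine root $xa$ is positive, its vector part is $w\alpha$, and $xr_ay=r_{xa}xy$. Finally, $(wu)^{-1}w\alpha=u^{-1}\alpha\in\Phi^+$.
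\end{proof}

\section{\texorpdfstring{$\sigma$}{sigma}-conjugacy classes}\label{sec:classes}
\subsection{Newton points and the \texorpdfstring{$\lambda$}{lambda}-invariant}
A $\sigma$-conjugacy class $[b]$ is determined by its Kottwitz point $\kappa(b)\in X_\Gamma/\mathbb Z\Phi^\vee$ and its dominant Newton point $\nu(b)\in V^\sigma$ \cite{Kot85, Kot97}. We have $[b]\leq[b']$ if $\kappa(b)=\kappa(b')$ and $\nu(b)\leq\nu(b')$.

Fix $N\geq1$ such that $(\sigma w)^N=1$ for all $w\in W$. For the class $[x]$ of an element $x=w\varepsilon^\mu$, the Kottwitz point $\kappa(x)$ is the image of $\mu$. The Newton point $\nu(x)$ is the dominant $W$-conjugate of
\begin{align*}
\tilde\nu(x)=\frac1N\sum_{k=1}^N(\sigma w)^k\mu\in V^{\sigma w}.
\end{align*}
Note that $(\sigma x)^N$ acts on $V$ as the translation by $N\tilde\nu(x)$, and that $x'\leq x$ implies $\kappa(x')=\kappa(x)$.

Let $\avg_\sigma:V\rightarrow V^\sigma$ be the average over $\langle\sigma\rangle$. It induces a map $X_\Gamma\rightarrow V^\sigma$. For $J=\sigma(J)\subseteq\Delta$, let $\pi_J$ be the average over $W_J\rtimes\langle\sigma\rangle$, as in \cite{Cha00}. The $\lambda$-invariant of \cite{HV18} is
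\begin{align*}
\lambda(b)=\max\{\lambda\in X_\Gamma\mid\lambda\text{ has image }\kappa(b)\text{ and }\avg_\sigma(\lambda)\leq\nu(b)\}.
\end{align*}
As $\alpha$ runs through representatives of the $\sigma$-orbits in $\Delta$, the vectors $\avg_\sigma(\alpha^\vee)$ form a basis of $(\mathbb R\Phi^\vee)^\sigma$. So the maximum exists and is found by rounding down: it is the unique $\lambda$ with image $\kappa(b)$ such that all coordinates of $\nu(b)-\avg_\sigma(\lambda)$ in this basis lie in $[0,1)$.

For $x=w\varepsilon^\mu$ and $v\in W$, we abbreviate
\begin{align*}
\Lambda_x(v)=v^{-1}\mu-\wt(v\Rightarrow\presig(wv))\in X_\Gamma.
\end{align*}
This element has image $\kappa(x)$.

\subsection{Newton minimal elements}
\begin{definition}
We call $x\in\widetilde W$ \emph{Newton minimal} if there is no $x'<x$ with $\nu(x')=\nu(x)$.
\end{definition}
The aim of this section is the following result.

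\begin{proposition}\label{prop:minimal}
Let $x=w\varepsilon^\mu$ be Newton minimal, and write $\lambda(x)$ for the $\lambda$-invariant of $[x]$.
\begin{enumerate}[(a)]
\item There is $v\in W$ with $\lambda(x)\leq\Lambda_x(v)$.
\item We have $\nu(x)=\max_{J=\sigma(J)}\pi_J(\lambda(x))$.
\end{enumerate}
\end{proposition}

Let $\Psi$ be the set of roots vanishing on some subspace of $V$, and let $\Psi^\perp\subseteq V$ be their common kernel, so that $V=\Psi^\perp\oplus\mathbb R\Psi^\vee$. The reflections $r_a$ with $a\in\Psi\times\mathbb Z$ generate the affine Weyl group $W_{\Psi,\af}=W_\Psi\ltimes\mathbb Z\Psi^\vee$, which acts on $V_\Psi=V/\Psi^\perp$. Let $\mathfrak a_\Psi\subseteq V_\Psi$ be the alcove containing the image of $\mathfrak a$. It is bounded, its closure meets each $W_{\Psi,\af}$-orbit exactly once, and its points have trivial stabilizer.

\begin{lemma}\label{lem:alcove}
Let $x=w\varepsilon^\mu$ be Newton minimal. Let $\Psi$ be the set of roots vanishing on a subspace of $V^{\sigma w}$ that contains $\tilde\nu(x)$. Then $\sigma x$ stabilizes $\mathfrak a_\Psi$.
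\end{lemma}
\begin{proof}
The set $\Psi$ is stable under $\sigma w$. Choose $x'\leq x$ in $xW_{\Psi,\af}$ of minimal length. Then $\sigma x'$ preserves the set of positive affine roots in $\Psi\times\mathbb Z$, so it stabilizes $\mathfrak a_\Psi$. As this alcove is bounded, $\tilde\nu(x')$ lies in $\Psi^\perp$, and so does $\tilde\nu(x)$ by assumption. On the other hand, $\sigma x$ and $\sigma x'$ induce the same map on $V/\mathbb R\Psi^\vee$, so $\tilde\nu(x')-\tilde\nu(x)\in\mathbb R\Psi^\vee$. Hence $\tilde\nu(x')=\tilde\nu(x)$, and $x'=x$ by minimality.
\end{proof}

Next, let $J=\sigma(J)\subseteq\Delta$, and let $\alpha_1,\dotsc,\alpha_n$ represent the $\sigma$-orbits in $J$. Put $c=s_{\alpha_1}\cdots s_{\alpha_n}$ and $\gamma_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)$. Applying the reflections one at a time gives
\begin{align}\label{eq:telescope}
\zeta-c^{-1}\zeta=\sum_{i=1}^n\langle\zeta,\gamma_i\rangle\alpha_i^\vee\qquad(\zeta\in V).
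\end{align}
This implies the following well-known property of twisted Coxeter elements, cf.\ \cite{Spr74}.

\begin{lemma}\label{lem:coxeter}
We have $V^{c\sigma}=\{\zeta\in V^\sigma\mid\langle\zeta,\alpha\rangle=0\text{ for all }\alpha\in J\}$.
\end{lemma}
\begin{proof}
If $c\sigma\zeta=\zeta$, the left side of \eqref{eq:telescope} is $\zeta-\sigma\zeta$, which has $\sigma$-average zero. Hence all $\langle\zeta,\gamma_i\rangle$ vanish. This gives $\sigma\zeta=\zeta$, and $\langle\zeta,\alpha_i\rangle=0$ by induction on $i$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
Write $f=\sigma x$ and $\tilde\nu=\tilde\nu(x)$. Let $\Psi$ be the set of roots vanishing on $V^{\sigma w}$.

\emph{Step 1: the set $J$.} Pick $\xi\in V^{\sigma w}$ close to $\tilde\nu$ such that no root outside $\Psi$ vanishes on $\xi$. Pick $v\in W$ such that $v^{-1}\xi$ is dominant. Then $v^{-1}\tilde\nu$ is dominant too, so it equals $\nu(x)$. Moreover, $\Psi=v\Phi_J$, where $J$ is the set of simple roots vanishing on $v^{-1}\xi$. The dominant vector $v^{-1}\xi$ is fixed by
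\begin{align*}
v^{-1}(\sigma w)v=v^{-1}\,\presig(wv)\cdot\sigma.
\end{align*}
Thus $\sigma v^{-1}\xi$ is a dominant $W$-conjugate of $v^{-1}\xi$, and the two are equal. We get $\sigma(J)=J$ and $v^{-1}(\sigma w)v\in W_J\sigma$. All of this remains true if $v$ is replaced by an element of $vW_J=W_\Psi v$. Choose $\alpha_i,\gamma_i$ and $c$ for $J$ as above.

\emph{Step 2: the fixed point.} Since $\sigma w$ has finite order and $V^{\sigma w}\subseteq\Psi^\perp$, it fixes no non-zero vector of $V_\Psi$. So $f$ has exactly one fixed point in $V_\Psi$. By Lemma~\ref{lem:alcove}, this is the barycentre of $\mathfrak a_\Psi$.

\emph{Step 3: we may assume $v^{-1}(\sigma w)v=c\sigma$.} By Step~1, the coset $W_{\Psi,\af}f$ contains an element $g$ with linear part $v(c\sigma)v^{-1}$. By Lemma~\ref{lem:coxeter}, this linear part fixes no non-zero vector of $V_\Psi$, so $g$ has a fixed point in $V_\Psi$. Hence some $W_{\Psi,\af}$-conjugate of $g$ fixes a point $q$ in the closure of $\mathfrak a_\Psi$. As $f$ normalizes $W_{\Psi,\af}$, this conjugate has the form $hf$ with $h\in W_{\Psi,\af}$.

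The points $f(q)$ and $q=hf(q)$ lie in the closed alcove and in the same orbit, so $f(q)=q$. By Step~2, $q$ lies in the open alcove. Since $h$ fixes $q$, we get $h=1$. Therefore $\sigma w$ is $W_\Psi$-conjugate to $v(c\sigma)v^{-1}$, and we can adjust $v$ as claimed. In other words, we now have $\presig(wv)=vc$.

\emph{Step 4: rounding.} Put $\beta_i=v\gamma_i\in\Psi$. Applying Lemma~\ref{lem:estimate} to each step of the sequence $v,\,vs_{\alpha_1},\,vs_{\alpha_1}s_{\alpha_2},\dotsc,vc$ gives
\begin{align*}
\lambda:=v^{-1}\mu-\sum_{i=1}^n\Phi^+(-\beta_i)\alpha_i^\vee\leq\Lambda_x(v).
\end{align*}
Since $\sigma w\mu-\tilde\nu\in(1-\sigma w)V$, there is $p\in V$ with $f(p)=p+\tilde\nu$. Equivalently, $(\sigma w)^{-1}p=p+\mu-\tilde\nu$. The image of $p$ in $V_\Psi$ is fixed by $f$, so it lies in $\mathfrak a_\Psi$. Hence
\begin{align*}
t_i:=\langle p,\beta_i\rangle+\Phi^+(-\beta_i)\in(0,1).
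\end{align*}
By Step~3, we have $c^{-1}v^{-1}p=\sigma v^{-1}(\sigma w)^{-1}p=\sigma v^{-1}(p+\mu-\tilde\nu)$. So the $\sigma$-average of \eqref{eq:telescope} for $\zeta=v^{-1}p$ reads $\nu(x)-\avg_\sigma(v^{-1}\mu)=\sum_i\langle p,\beta_i\rangle\avg_\sigma(\alpha_i^\vee)$. That is,
\begin{align}\label{eq:rounding}
\nu(x)-\avg_\sigma(\lambda)=\sum_{i=1}^nt_i\avg_\sigma(\alpha_i^\vee).
\end{align}
Thus $\lambda=\lambda(x)$, which proves (a).

The map $\pi_J$ fixes $\nu(x)$ and kills each $\alpha_i^\vee$, so \eqref{eq:rounding} gives $\pi_J(\lambda)=\nu(x)$. Let $J'\subseteq\Delta$ be any $\sigma$-stable subset. Then $\pi_{J'}$ preserves $\leq$, because it sends a simple coroot to zero or to an average of positive coroots. As $\nu(x)$ is dominant and $\sigma$-invariant, we get $\pi_{J'}(\lambda)\leq\pi_{J'}(\nu(x))\leq\nu(x)$. This proves (b).
\end{proof}

\subsection{Defect}
This section is needed only for cordial elements. The \emph{defect} of $[b]$ is $\defect(b)=\rk_FG-\rk_FJ_b$, where $J_b$ is the $\sigma$-centralizer of $b$. The following formula is due to \cite{Kot06, Ham15, Sch22a} in increasing generality. It can be read off from the proof above.

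\begin{corollary}\label{cor:defect}
If $x$ is Newton minimal and $[b]=[x]$, then $\defect(b)=\langle\nu(b),2\rho\rangle-\langle\lambda(b),2\rho\rangle$.
\end{corollary}
\begin{proof}
We keep the notation of the previous proof. The group $J_b$ is a form of the Levi subgroup centralizing $\tilde\nu$, and $\sigma x$ stabilizes an alcove of that Levi subgroup by Lemma~\ref{lem:alcove}. By unramified descent, $\rk_FJ_b=\dim V^{\sigma w}$ and $\rk_FG=\dim V^\sigma$, cf.\ \cite[Section~4.3]{Kot06}. Step~3 and Lemma~\ref{lem:coxeter} now give $\defect(b)=n$.

For $u\in vW_J$, let $H(u)$ be the sum of the fractional parts of $\langle p,u\gamma\rangle$ over $\gamma\in\Phi_J^+$. The $i$-th step of the sequence $v,vs_{\alpha_1},\dotsc,vc$ changes $H$ by $(1-t_i)-t_i$. On the other hand, $H(vc)=H(v)$, because $vc=(\sigma w)v\sigma^{-1}$ and $(\sigma w)^{-1}p-p=\mu-\tilde\nu$ is integral on $\Psi$. Thus $\sum_i2t_i=n$, and we conclude by \eqref{eq:rounding}.
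\end{proof}

\section{Generic \texorpdfstring{$\sigma$}{sigma}-conjugacy class}
Our geometric input is the following theorem. Viehmann proved it for unramified groups \cite[Corollary~5.6]{Vie14}. For general groups, see \cite[Theorem~2.1]{He16} and \cite[Proposition~2.1]{He21}.

\begin{theorem}\label{thm:viehmann}
Let $G$ be any connected reductive group over $F$ and $x\in\widetilde W$. Then $[b_x]$ is the largest element of $\{[x']\mid x'\leq x\}$.
\end{theorem}

We return to quasi-split $G$.

\begin{theorem}\label{thm:main}
For every $x\in\widetilde W$, we have
\begin{align*}
\lambda(b_x)=\max_{v\in W}\Lambda_x(v),\qquad\nu(b_x)=\max_{J=\sigma(J)}\pi_J(\lambda(b_x)).
\end{align*}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We first deduce the remaining assertion of Theorem~\ref{thm:intro}. The deduction follows \cite[Lemma~4.4]{Sch22a}, except that a linear function takes the place of the theory of root functionals.

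\begin{corollary}\label{cor:LP}
Let $x=w\varepsilon^\mu$, and let $v$ minimize $d(v\Rightarrow\presig(wv))$ among the elements of $\LP(x)$. Then $\lambda(b_x)=\Lambda_x(v)$ and $\langle\lambda(b_x),2\rho\rangle=\ell(x)-d(v\Rightarrow\presig(wv))$.
\end{corollary}
\begin{proof}
Fix $p\in\mathfrak a$ and put $\eta=p-x^{-1}p$. For each root $\gamma$, we have $\langle p,\gamma\rangle-\Phi^+(\gamma)\in(-1,0)$, and therefore $\lvert\langle\eta,\gamma\rangle-\ell(x,\gamma)\rvert<1$. Among all $u\in W$ with $\Lambda_x(u)=\lambda(b_x)$, choose one for which $\langle u^{-1}\eta,2\rho\rangle$ is maximal.

Suppose that $\ell(x,u\alpha)<0$ for some $\alpha\in\Phi^+$. The triangle inequality and Lemma~\ref{lem:estimate} give, in $X_\Gamma$,
\begin{align*}
\Lambda_x(us_\alpha)&\geq\Lambda_x(u)-\langle\mu,u\alpha\rangle\alpha^\vee-\wt(us_\alpha\Rightarrow u)-\wt(wu\Rightarrow wus_\alpha)\\
&\geq\Lambda_x(u)-(\ell(x,u\alpha)+1)\alpha^\vee\geq\Lambda_x(u).
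\end{align*}
So $us_\alpha$ also attains the maximum. But $\langle u^{-1}\eta,\alpha\rangle<0$, so $\langle(us_\alpha)^{-1}\eta,2\rho\rangle>\langle u^{-1}\eta,2\rho\rangle$. This contradiction shows that $u\in\LP(x)$.

By \eqref{eq:length} and \eqref{eq:distance}, every $v'\in\LP(x)$ satisfies $\langle\Lambda_x(v'),2\rho\rangle=\ell(x)-d(v'\Rightarrow\presig(wv'))$. Hence $\langle\Lambda_x(v),2\rho\rangle\geq\langle\Lambda_x(u),2\rho\rangle$. Together with $\Lambda_x(v)\leq\Lambda_x(u)$, this forces equality.
\end{proof}

Let $v$ be the shortest element of $W$ such that $v^{-1}\mu$ is dominant. Then $\langle v^{-1}\mu,\alpha\rangle\geq\Phi^+(-v\alpha)$ for all $\alpha\in\Phi^+$, so $v\in\LP(x)$. Following \cite{MV20}, the element $x$ is \emph{cordial} if
\begin{align*}
\ell(x)-\ell(v^{-1}\,\presig(wv))=\langle\nu(b_x),2\rho\rangle-\defect(b_x).
\end{align*}

\begin{corollary}[{\cite[Theorem~1.2]{Sch22a}}]\label{cor:cordial}
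With this $v$, the element $x$ is cordial if and only if
\begin{align*}
\min_{v'\in\LP(x)}d(v'\Rightarrow\presig(wv'))=d(v\Rightarrow\presig(wv))=\ell(v^{-1}\,\presig(wv)).
\end{align*}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:viehmann}, the class $[b_x]$ has a Newton minimal representative. So by Corollaries~\ref{cor:defect} and~\ref{cor:LP}, $x$ is cordial if and only if the two outer terms agree. The middle term lies between them, since $u\rightarrow us_\alpha$ is an edge for every $u\in W$ and $\alpha\in\Delta$.
\end{proof}

\subsection{Proof of the Theorem}\label{sec:proof}
Fix $\lambda\in X$. For $x,y\in\widetilde W$, define
\begin{align*}
\phi_x(y)=\presig(xy)\,\varepsilon^{-\lambda}=(\sigma x)\,y\,(\varepsilon^\lambda\sigma)^{-1}.
\end{align*}
We say that $x$ \emph{reaches} $\lambda$ if $y\preceq\phi_x(y)$ for some $y\in\widetilde W$. For $x=w\varepsilon^\mu$ and $y=v\varepsilon^\chi$, this inequality means
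\begin{align*}
\lambda+(1-\sigma)\chi\leq\sigma(v^{-1}\mu)-\wt(v\Rightarrow\presig(wv))\quad\text{in }X.
\end{align*}
Letting $\chi$ vary, we obtain
\begin{align}\label{eq:reach}
x\text{ reaches }\lambda\iff\lambda\leq\Lambda_x(v)\text{ in }X_\Gamma\text{ for some }v\in W.
\end{align}

\begin{lemma}\label{lem:monotone}
If $x'\leq x$ and $x'$ reaches $\lambda$, then $x$ reaches $\lambda$.
\end{lemma}
\begin{proof}
We may assume $x=x'r_a>x'$. Let $y\preceq\phi_{x'}(y)$. If $r_ay\nearrow y$, then
\begin{align*}
r_ay\preceq y\preceq\phi_{x'}(y)=\phi_x(r_ay).
\end{align*}
If $y\nearrow r_ay$, then $x'y\nearrow xy$ by Lemma~\ref{lem:ascents}(b), and hence $y\preceq\phi_{x'}(y)\preceq\phi_x(y)$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $x$ reaches $\lambda$ and no $x'<x$ does, then $\avg_\sigma(\lambda)\leq\nu(x)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ascents}(a), there is a chain $y_0\nearrow y_1\nearrow\cdots\nearrow y_m=\phi_x(y_0)$. We claim that $y_0\preceq\phi_x^N(y_0)$. This is clear for $m=0$, so let $m\geq1$ and write $y_1=r_ay_0$. Since
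\begin{align*}
y_1\preceq\phi_x(y_0)=\phi_{xr_a}(y_1),
\end{align*}
the element $xr_a$ reaches $\lambda$, so $x<xr_a$ by assumption. By Lemma~\ref{lem:ascents}(b), we get $\phi_x(y_0)\nearrow\phi_x(y_1)$. Hence $y_1\nearrow\cdots\nearrow y_m\nearrow\phi_x(y_1)$ is a chain of the same kind. Repeating the argument gives an infinite chain of ascents with $y_{i+m}=\phi_x(y_i)$ for all $i$, and the claim follows.

Now $\phi_x^N(y_0)=(\sigma x)^Ny_0(\varepsilon^\lambda\sigma)^{-N}$, and the two outer factors are translations. If $y_0=v\varepsilon^\chi$, we thus have $\phi_x^N(y_0)=v\varepsilon^{\chi+\delta}$, where $\delta$ has image $N(v^{-1}\tilde\nu(x)-\avg_\sigma(\lambda))$ in $V$. The claim says that $\delta\geq0$. Therefore $\avg_\sigma(\lambda)\leq v^{-1}\tilde\nu(x)\leq\nu(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in W$, and let $\lambda\in X$ lift $\Lambda_x(v)$. Then $x$ reaches $\lambda$. Choose a minimal $x'\leq x$ that reaches $\lambda$. Lemma~\ref{lem:lower} and Theorem~\ref{thm:viehmann} give $\avg_\sigma(\lambda)\leq\nu(x')\leq\nu(b_x)$. Hence $\Lambda_x(v)\leq\lambda(b_x)$.

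Conversely, Theorem~\ref{thm:viehmann} allows us to choose a minimal $x'\leq x$ with $\nu(x')=\nu(b_x)$. It is Newton minimal and represents $[b_x]$. By Proposition~\ref{prop:minimal}(a) and \eqref{eq:reach}, it reaches any lift of $\lambda(b_x)$. So does $x$, by Lemma~\ref{lem:monotone}. Hence $\lambda(b_x)\leq\Lambda_x(v)$ for some $v\in W$. The formula for $\nu(b_x)$ is Proposition~\ref{prop:minimal}(b) for $x'$.
\end{proof}

\subsection{General groups}\label{sec:general}
Now let $G$ be any connected reductive group over $F$. We keep the notation of Section~\ref{sec:setup}, but the special vertex need no longer be fixed by $\sigma$. The Frobenius then acts on $V$ by $p\mapsto\sigma_1\sigma_2(p)+\mu_\sigma$, where $\sigma_1\in W$ and $\sigma_2$ is linear and preserves $\Delta$. Put
\begin{align*}
\mu_0=\mu_\sigma-\frac1{\#W}\sum_{u\in W}u\mu_\sigma,\qquad\conv(\lambda)=\max_{J=\sigma_2(J)}\pi_J(\lambda),
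\end{align*}
where $\pi_J$ is now formed with $\sigma_2$. This maximum exists for every $\lambda$, cf.\ \cite{Cha00}.

\begin{theorem}[{\cite[Theorem~4.16]{Sch22a}}]
For $x=w\varepsilon^\mu\in\widetilde W$, we have
\begin{align*}
\nu(b_x)=\max_{v\in W}\conv\Bigl(v^{-1}(\mu+\mu_0)-\wt\bigl(\sigma_1^{-1}v\Rightarrow\prescript{\sigma_2}{}(wv)\bigr)\Bigr),
\end{align*}
and the maximum is attained at some $v\in\LP(x)$.
\end{theorem}
\begin{proof}
Let $X'\subseteq V$ be the lattice generated by the image of $X$ and the coweight lattice of $\Phi$. It contains $\mu_0$, because $\sigma$ permutes the special vertices. The element $\tau=\varepsilon^{\mu_0}\sigma_1\in W\ltimes X'$ stabilizes $\mathfrak a$, so it has length zero.

The affine map $\tau\sigma_2$ preserves the bounded set $\mathfrak a\cap\mathbb R\Phi^\vee$, so it has finite order. It differs from $\sigma$ by a $W$-invariant translation, so it induces $\sigma$ on the image of $\widetilde W$. The Newton point of $[y]$, for $y\in\widetilde W$, is the dominant conjugate of $\frac1m$ times the translation $y\,\presig y\cdots\prescript{\sigma^{m-1}}{}y$ for sufficiently divisible $m$ \cite[Section~2.1]{He16}. It therefore equals the Newton point of $y\tau$ for the datum $(X',\Phi,\sigma_2)$. Moreover, $y\mapsto y\tau$ identifies the Bruhat intervals below $x$ and below $x\tau$. By Theorem~\ref{thm:viehmann}, $\nu(b_x)$ is the largest Newton point of an element below $x\tau$.

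Apart from this last property, the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:LP} use only the datum $(X,\Phi,\sigma)$. So they apply to $(X',\Phi,\sigma_2)$ and $x\tau=w\sigma_1\varepsilon^{\sigma_1^{-1}(\mu+\mu_0)}$. The argument of $\conv$ in the statement is $\Lambda_{x\tau}(\sigma_1^{-1}v)$, and $\conv$ preserves $\leq$. Finally, $\ell(x\tau,\sigma_1^{-1}\alpha)=\ell(x,\alpha)+\ell(\tau,\sigma_1^{-1}\alpha)=\ell(x,\alpha)$, so that $\LP(x\tau)=\sigma_1^{-1}\LP(x)$.
\end{proof}

\end{document}
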